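\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Necessary and sufficient conditions for the emergence of classical determinism from complex conditional probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relation between three quantum observables can be expressed by complex conditional probabilities, and it has been argued that coarse graining reduces them to the deterministic relations of classical physics. Here, it is determined when this happens. For arbitrary observables, the coarse grained probabilities are close to positive ones if and only if they are close to a deterministic assignment at the same resolution. The tolerances are independent of the dimension, and they cannot be related by a power law. In the limit of large quantum numbers, and in the absence of a common discrete symmetry, classical behavior requires that all phase space points compatible with the two conditions agree on the third observable. Together with a threshold on the resolution, this is also sufficient. For spins and for bosons in a finite number of modes, the topology of phase space forces a generic observable to violate the requirement, so that its conditional probabilities remain non-classical even at macroscopic resolution.
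\end{abstract}

\maketitle

\section{Introduction}

Weak measurements \cite{Aha88} have turned the complex joint probabilities of Kirkwood and Dirac \cite{Kir33} into a practical description of quantum statistics \cite{Arv24}. In this description, a state is a distribution over the outcomes $a$ and $b$ of two incompatible measurements, and a third measurement is represented by complex conditional probabilities $p(c|a,b)$. Hofmann showed that these define reversible transformations and proposed to regard them as the quantum form of determinism \cite{Hof12}. By expanding the phase of $p(c|a,b)$ to second order around one stationary point, he obtained a Gaussian of imaginary variance $iV_q$. He concluded that a classical relation $c=f(a,b)$ emerges once the measurement error $\sigma$ in $c$ is much larger than $\sqrt{V_q}$.

This argument was later extended to intermediate measurements of finite strength \cite{Hof20}, and related semiclassical results are known for weak values \cite{Tan02,Aha05}. These derivations rely on a single classical solution. Tanaka pointed out that his formula breaks down when several trajectories interfere \cite{Tan02}, and it is well known that semiclassical overlaps are in general sums over several phase space points \cite{Cha03b,Res18}. Exact results, on the other hand, concern probabilities that are not coarse grained. For example, a reversible transformation with positive conditional probabilities is a permutation \cite{Hof12}, and the unitary transformations of this kind have been classified \cite{Bur25}. That reasoning does not survive coarse graining, which has no positive inverse. To my knowledge, it has remained open whether coarse graining can produce positive statistics that are not deterministic, and which observables become classical at all.

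In the following, I answer both questions for Gaussian resolution and mean square errors. The first answer holds in every finite dimensional Hilbert space: approximate positivity is equivalent to approximate classical determinism. The second is a necessary and sufficient criterion for the limit of large quantum numbers. It contains the threshold of \cite{Hof12} as one of two conditions, and the other condition generically fails in systems as simple as a large spin.

Section \ref{sec:def} defines the distances from positivity and from determinism, and section \ref{sec:pos} proves their equivalence. Section \ref{sec:quant} provides explicit bounds, including a version of the result of \cite{Hof12} that requires no expansion of phases. Section \ref{sec:limit} derives the form of the conditional probabilities at large quantum numbers, and section \ref{sec:crit} uses it to establish the criterion. The topological obstruction is discussed in section \ref{sec:top}.

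\section{Complex conditional probabilities at finite resolution}
\label{sec:def}

Let $\{|a\rangle\}$ and $\{|b\rangle\}$ be orthonormal bases of a $d$-dimensional Hilbert space with $\langle b|a\rangle\neq0$, and let $\hat C=\sum_c c\,\hat P_c$ be any Hermitian operator. The conditional probabilities and their coarse grained form are
\begin{equation}
p(c|a,b)=\frac{\langle b|\hat P_c|a\rangle}{\langle b|a\rangle},\qquad
p_\sigma(x|a,b)=\sum_c G_\sigma(x-c)\,p(c|a,b),
\end{equation}
where $G_\sigma$ is the normalized Gaussian of variance $\sigma^2$. If $a$ is prepared at random and $b$ is measured, the pair $(a,b)$ occurs with probability $|\langle b|a\rangle|^2/d$. The average with these weights is denoted by $\E$. Fourier transforms are written as $\tilde F(k)=\int e^{ikx}F(x)dx$, so that $\tilde p_\sigma=e^{-\sigma^2k^2/2}\phi$ with
\begin{equation}
\label{eq:sum}
\phi(k|a,b)=\frac{\langle b|e^{ik\hat C}|a\rangle}{\langle b|a\rangle},\qquad
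\E|\phi(k)|^2=\frac1d\sum_{a,b}|\langle b|e^{ik\hat C}|a\rangle|^2=1 .
\end{equation}
The second relation is the known sum rule for squared weak values \cite{Hos10}, applied to a unitary operator.

Conditional distributions will be compared in the norm
\begin{equation}
\|F\|_\sigma^2=2\sqrt{\pi}\,\sigma\;\E\int|F(x|a,b)|^2dx=\frac{\sigma}{\sqrt\pi}\;\E\int|\tilde F(k|a,b)|^2dk .
\end{equation}
By Eq.~(\ref{eq:sum}), $\|p_\sigma\|_\sigma=1$, so distances in this norm are relative errors. The distances from positivity and from classical determinism are
\begin{equation}
\delta(\sigma)=\inf_q\|p_\sigma-q\|_\sigma,\qquad
\Delta(\sigma)=\inf_f\|p_\sigma-G_\sigma(x-f(a,b))\|_\sigma .
\end{equation}
Here, $q(x|a,b)$ is an arbitrary probability density for each pair $(a,b)$, and $f$ is an arbitrary real function. No smoothness in $a$ or $b$ is required. Clearly $\delta\le\Delta$. With the abbreviation $\langle g\rangle_\sigma=(\sigma/\sqrt\pi)\int e^{-\sigma^2k^2}g(k)dk$,
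\begin{equation}
\label{eq:Dk}
\Delta(\sigma)^2=\inf_f\E\big\langle|\phi-e^{ikf}|^2\big\rangle_\sigma,\qquad
\langle k^2\rangle_\sigma=\frac1{2\sigma^2},\qquad \langle k^4\rangle_\sigma=\frac3{4\sigma^4}.
\end{equation}

\section{Positivity as classical determinism}
\label{sec:pos}

One might expect an intermediate regime in which the complex phases have been averaged out while $c$ is still random. The first main result is that there is no such regime. {\it For every $\varepsilon>0$ there is an $\eta(\varepsilon)>0$, independent of the dimension, the bases, the observable and the resolution, such that}
\begin{equation}
\label{eq:main1}
\delta(\sigma)\le\eta(\varepsilon)\quad\Longrightarrow\quad\Delta(\sigma)\le\varepsilon .
\end{equation}

The proof uses two theorems on Gaussians. Hardy's theorem states that a function with $|\psi(x)|\le Ke^{-x^2/4}$ and $|\tilde\psi(k)|\le Ke^{-k^2}$ is a multiple of $e^{-x^2/4}$ \cite{Har33}. Cram\'er's theorem states that a sum of two independent random variables is Gaussian only if both terms are \cite{Cra36}. The second step below adapts an observation of Jaming, Matolcsi and R\'ev\'esz, who used Hardy's theorem to show that Gaussians are extremal among positive functions with positive Fourier transforms \cite{Jam09}.

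Rescale $\hat C$ so that $\sigma=1$. If the claim were false, there would be a sequence of systems and densities $q$ with $\|p_1-q\|_1\to0$ and $\Delta>\varepsilon$. All limits in this section refer to that sequence.

First, consider the probability density of the difference between two independent samples,
\begin{equation}
R(x|a,b)=\int q(x+y|a,b)\,q(y|a,b)\,dy,\qquad \tilde R=|\tilde q|^2 .
\end{equation}
The Cauchy-Schwarz inequality gives $\E\int\big||\tilde q|^2-|\tilde p_1|^2\big|dk\to0$. By Eq.~(\ref{eq:sum}), $\E\tilde R$ therefore converges to $e^{-k^2}$ in $L^1$, and $\E R$ converges uniformly to $G_{\sqrt2}$. Since these are probability densities, $\E R$ also converges in $L^1$.

Second, choose any set $\mathcal S$ of pairs $(a,b)$ in each system, and let $1_{\mathcal S}$ be its indicator. The positive functions $\E[1_{\mathcal S}R]$ are bounded by $\E R$. They are therefore tight, and every subsequence has a further subsequence that converges weakly to a measure $\psi$, with pointwise convergence of the Fourier transforms. Both $R$ and $\tilde R$ are non-negative, so
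\begin{equation}
0\le\psi\le G_{\sqrt2},\qquad 0\le\tilde\psi(k)\le e^{-k^2}.
\end{equation}
Hardy's theorem gives $\tilde\psi(k)=\tilde\psi(0)e^{-k^2}$. Hence $\E[1_{\mathcal S}(\tilde R(k)-e^{-k^2})]\to0$ for each $k$ and every choice of the sets. Taking the set on which the difference is positive, and then its complement, shows that $\E|\tilde R(k)-e^{-k^2}|\to0$. By dominated convergence,
\begin{equation}
\label{eq:Gamma}
\E\,\Gamma(q)\to0,\qquad \Gamma(q)=\int e^{-k^2}\Big||\tilde q(k)|^2-e^{-k^2}\Big|dk .
\end{equation}

Third, take any sequence of individual densities with $\Gamma(q)\to0$. The difference $X-X'$ of two independent samples then converges in law to $G_{\sqrt2}$. If $m$ is a median of $X$, the symmetrization inequality $P(|X-m|>t)\le2P(|X-X'|>t)$ shows that $X-m$ is tight. By Cram\'er's theorem, every limit point is a Gaussian, and its variance must be one. Characteristic functions converge uniformly on bounded intervals. It follows that, for any $L$ and any $\zeta>0$, every density with sufficiently small $\Gamma(q)$ satisfies
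\begin{equation}
\sup_{|k|\le L}\big|\tilde q(k)-e^{ikf-k^2/2}\big|\le\zeta\qquad\mbox{for some real }f .
\end{equation}

Finally, Eq.~(\ref{eq:Gamma}) shows that this estimate holds with probability tending to one. On the remaining pairs, its left side is at most $2$. Since $\zeta$ is arbitrary and $\|p_1-q\|_1\to0$, we can choose $f(a,b)$ so that the range $|k|\le L$ makes a vanishing contribution to Eq.~(\ref{eq:Dk}). By Eq.~(\ref{eq:sum}), the range $|k|>L$ contributes at most $(4/\sqrt\pi)\int_{|k|>L}e^{-k^2}dk$. For large $L$ this contradicts $\Delta>\varepsilon$, and Eq.~(\ref{eq:main1}) is proved.

In particular, if $p_\sigma(x|a,b)\ge0$ everywhere for a single value of $\sigma$, then $\Delta=0$. The infimum over $f$ is attained, because the overlap of the two distributions vanishes as $|f|\to\infty$. Thus $p(c|a,b)=\delta_{c,f(a,b)}$ held before any coarse graining was applied.

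\section{Quantitative bounds on the deviation from determinism}
\label{sec:quant}

The argument above does not evaluate $\eta(\varepsilon)$. An explicit bound is available if determinism is tested at a different resolution $s$. Drawing $f(a,b)$ at random from $q(x|a,b)$ in Eq.~(\ref{eq:Dk}) gives $\Delta(s)^2\le2-2\,\mathrm{Re}\,\E\langle\phi^*\tilde q\rangle_s$. Replacing $\tilde q$ by $\tilde p_\sigma$ turns the average into $(1+\sigma^2/2s^2)^{-1/2}$. By the Cauchy-Schwarz inequality, the replacement changes it by at most $2^{-1/4}\sqrt{s/\sigma}\,\|p_\sigma-q\|_\sigma$. Therefore
\begin{equation}
\Delta(s)^2\le\frac{\sigma^2}{2s^2}+2\sqrt{\frac s\sigma}\;\delta(\sigma),
\end{equation}
and the choice $s=\sigma\,\delta(\sigma)^{-2/5}$ yields $\Delta(s)\le1.6\,\delta(\sigma)^{2/5}$.

At equal resolutions, no such power law is possible. To see this, consider two $N$-level systems with $\langle b|a\rangle=\omega^{-a_1b_1-a_2b_2}/N$, where $\omega=e^{2\pi i/N}$. The operators
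\begin{equation}
\hat D(s,t)=\omega^{s\hat b_1+t\hat b_2}\,\omega^{s\hat a_2-t\hat a_1},\qquad
\hat D(s,t)\hat D(s',t')=\omega^{ts'-st'}\hat D(s+s',t+t'),
\end{equation}
have weak values $\omega^{sy_1+ty_2}$, with $y_1=b_1+a_2$ and $y_2=b_2-a_1$. Define $\hat Y$ and $\hat C$, with eigenvalues $0,\dots,N-1$, by $\omega^{\hat Y}=\hat D(0,1)$ and $\omega^{\hat C}=\omega^{\hat Y^3}\hat D(1,0)\,\omega^{-\hat Y^3}$. The weak value of $\omega^{t\hat Y}\hat D(l,0)\,\omega^{t'\hat Y}$ is $\omega^{ly_1+t(y_2+l)+t'(y_2-l)}$. Expanding $\omega^{\pm\hat Y^3}$ in powers of $\omega^{\hat Y}$ therefore gives
\begin{equation}
\label{eq:cubic}
\phi(2\pi l/N)=\omega^{ly_1+(y_2+l)^3-(y_2-l)^3}=\omega^{lf+2l^3},\qquad f=y_1+6y_2^2 \bmod N .
\end{equation}
Fix $\kappa>0$, set $\sigma^3=3N^2/(2\pi^2\kappa)$, and introduce the smoothed Airy function
\begin{equation}
A_\kappa(x)=\int\frac{dk}{2\pi}\,e^{-ikx-k^2/2+i\kappa k^3/3}
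=\kappa^{-1/3}\exp\Big(\frac1{12\kappa^2}-\frac{x}{2\kappa}\Big)\,\mathrm{Ai}\Big(\kappa^{-1/3}\Big(\frac1{4\kappa}-x\Big)\Big).
\end{equation}
By Eq.~(\ref{eq:cubic}), $p_\sigma$ and $\sigma^{-1}A_\kappa((x-f)/\sigma)$ agree when both are summed over translations by multiples of $N$. The values of $f$ are uniformly distributed, and $\E|p_\sigma(x)|^2=N^{-1}\sum_cG_\sigma(x-c)^2$. For both functions, the norms on the intervals $[jN,(j+1)N]$ with $j\ne0$ thus add up to $O(\sqrt{\sigma/N})$. Their distance vanishes as $N\to\infty$, so $\delta$ and $\Delta$ converge to the values for $A_\kappa$.

This function has unit integral and is positive for $x\le1/(4\kappa)$. Since $|\mathrm{Ai}|\le1$, its negative part is $O(e^{-1/(24\kappa^2)})$ in both $L^1$ and $L^2$, and its normalized positive part can be used for $q$. On the other hand, the leading term of $\Delta^2$ for small $\kappa$ is $(\kappa^2/9)\min_t\langle(k^3-tk)^2\rangle_1=\kappa^2/12$. Hence
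\begin{equation}
\delta=O\big(e^{-1/(24\kappa^2)}\big),\qquad \Delta=\frac{\kappa}{\sqrt{12}}\,(1+o(1)).
\end{equation}
Any admissible $\eta(\varepsilon)$ must therefore vanish at least as fast as $\exp(-\mathrm{const}/\varepsilon^2)$.

An upper bound on $\Delta$ can be obtained directly from the operator algebra. For any real function $f$, let $\hat f_a=\sum_bf(a,b)|b\rangle\langle b|$ and
\begin{equation}
\epsilon_f^2=\E\left|\frac{\langle b|\hat C|a\rangle}{\langle b|a\rangle}-f\right|^2=\frac1d\sum_a\big\|(\hat C-\hat f_a)|a\rangle\big\|^2,\qquad
V_f=\max_a\big\|[\hat C,\hat f_a]\big\| .
\end{equation}
Differentiate $e^{-ik\hat C}e^{ik\hat f_a}|a\rangle$ in $k$ and use $\|[\hat C,e^{ik\hat f_a}]\|\le|k|V_f$. Integration gives
\begin{equation}
\big\|(e^{ik\hat C}-e^{ik\hat f_a})|a\rangle\big\|\le|k|\,\big\|(\hat C-\hat f_a)|a\rangle\big\|+\tfrac12k^2V_f .
\end{equation}
The mean square of the left side over $a$ is $\E|\phi-e^{ikf}|^2$, so Eq.~(\ref{eq:Dk}) implies
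\begin{equation}
\label{eq:comm}
\Delta(\sigma)\le\frac{\epsilon_f}{\sqrt2\,\sigma}+\frac{\sqrt3}{4}\,\frac{V_f}{\sigma^2}.
\end{equation}
The small parameter $V_q/\sigma^2$ of \cite{Hof12} thus has a rigorous counterpart in every dimension, with a commutator in place of the imaginary variance. It will be seen below that the factor $\sqrt3/4$ is optimal. However, nothing guarantees that a function $f$ with small $\epsilon_f$ and small $V_f$ exists.

\section{Complex conditional probabilities at large quantum numbers}
\label{sec:limit}

To decide when determinism emerges, the classical limit must be specified. I use the Berezin-Toeplitz quantization of a compact K\"ahler phase space $M$ with $n$ degrees of freedom, where $\hbar\to0$ and $d\to\infty$. Only the following standard properties are needed \cite{Bor94,Cha03a}. There is an algebra of $\hbar$-dependent operators $\hat X$, the Toeplitz operators, here called macroscopic. Each has a smooth symbol $X$ on $M$, and symbols respect sums, products and adjoints. The symbol vanishes exactly if $\hat X/\hbar$ is macroscopic, and $[\hat X,\hat Y]/(i\hbar)$ has the symbol $\{X,Y\}$. A linear map $T$ with $\|T(X)\|\le\max|X|$ assigns to each smooth $X$ an operator with that symbol. Finally, $\Tr\hat X/d\to\int X\,d\mu$, where $\mu$ is the normalized Liouville measure.

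The bases are assumed to be numbered by quantum numbers that obey the correspondence principle. Specifically, $\{|a\rangle\}$ is called {\it regular} if the following holds. An open subset of full measure in $M$ has action-angle coordinates $(\alpha,\theta)\in\Omega_A\times\mathbb T^n$, with $\Omega_A\subset\mathbb R^n$ open. The labels $a$ are distinct points in a translate of $\hbar\mathbb Z^n$, and for small $\hbar$ they include all such points in any given compact subset of $\Omega_A$. For all $m\in\mathbb Z^n$ and $\chi\in C_c^\infty(\Omega_A)$,
\begin{equation}
\label{eq:ladder}
\hat W_m(\chi)=\sum_a\chi(a)\,|a+\hbar m\rangle\langle a|\quad\mbox{is macroscopic with symbol}\quad\chi(\alpha)e^{im\cdot\theta}.
\end{equation}

The occupation number basis of $N=1/\hbar$ bosons in $n+1$ modes is regular, and $n=1$ describes a component of a spin $N/2$. Indeed, $\hbar$ times the operator that moves a boson from mode $0$ to mode $i$ is macroscopic, with matrix elements $[(a_i+\hbar)(1-\sum_la_l)]^{1/2}$. This factor can be divided out on the support of $\chi$, because smooth functions of commuting Hermitian macroscopic operators are macroscopic \cite{Cha03a,Cha03b}. Products and adjoints give all $m$. The discrete position and momentum bases of a torus are regular as well, with cyclic shifts as ladder operators. Moreover, evolution by a macroscopic Hamiltonian for a fixed time preserves the algebra and transports symbols along the classical flow \cite{Zel05}. It therefore preserves regularity, even if the flow is chaotic.

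From now on, both bases are regular, with actions $\alpha$ and $\beta$, and $\hat C$ is Hermitian and macroscopic. Let $J=\det\{\alpha_i,\beta_l\}$. Where $J\ne0$, the actions $(\alpha,\beta)$ are local coordinates and we can define
\begin{equation}
v=\sum_i\Big(\frac{\partial C}{\partial\beta_i}\Big)_{\!\alpha}\{C,\beta_i\}.
\end{equation}
For $n=1$, this is $\{\alpha,C\}\{C,\beta\}/\{\alpha,\beta\}$. A pair $(a,b)\in\Omega_A\times\Omega_B$ is called {\it transversal} if $J\neq0$ at all intersections of the tori $\alpha=a$ and $\beta=b$. The map $(\alpha,\beta)$ is proper, so the transversal pairs form an open set, which has full measure by Sard's theorem. Each of them has a neighborhood whose preimage consists of finitely many disjoint sheets $U_1,\dots,U_r$, all mapped diffeomorphically. On sheet $j$, the values of $C$, $v$ and $\theta$ define smooth functions $c_j$, $v_j$ and $\theta_j$ of $(a,b)$, and $d\mu=\rho_j\,da\,db$ with $\rho_j>0$.

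Choose a closed cube $Q$ in this neighborhood, centered on the pair, and a smooth real cutoff $\chi(a,b)$ that is compactly supported in the neighborhood and equal to one near $Q$. Let $F_j=\chi(\alpha,\beta)$ on $U_j$ and $F_j=0$ elsewhere, and define
\begin{equation}
u_j(a,b)=\frac{\langle b|T(F_j)|a\rangle}{\sqrt{d\,\hbar^{2n}}},\qquad
\|u\|_Q^2=\hbar^{2n}\sum_{(a,b)\in Q}|u(a,b)|^2 .
\end{equation}
I will show that, in the norm $\|\cdot\|_Q$ and for each fixed $m$,
\begin{eqnarray}
\label{eq:shift}
u_j(a+\hbar m,b)&=&e^{im\cdot\theta_j}u_j(a,b)+O(\hbar),\\
\label{eq:mod}
|u_j|&=&\sqrt{\rho_j}+o(1),\\
\label{eq:branch}
\frac{\langle b|e^{ik\hat C}|a\rangle}{\sqrt{d\,\hbar^{2n}}}&=&\sum_{j=1}^r u_j\,e^{ikc_j-i\hbar v_jk^2/2}+O\big(\hbar+\hbar|k|+\hbar^2|k|^3\big).
\end{eqnarray}
At $k=0$, this is a mean square form of the familiar sum over intersections \cite{Cha03b,Res18}. What is needed here in addition is the control of the error for large $k$.

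Let $\|\hat X\|_2^2=\Tr(\hat X^\dagger\hat X)/d$. A function $g(a,b)$ acts on operators by $\langle b|g\cdot\hat X|a\rangle=g(a,b)\langle b|\hat X|a\rangle$, and $\mathsf C$ denotes multiplication by $\hat C$ from the left. For real $g$, both maps are Hermitian with respect to $\|\cdot\|_2$. For $g\in C_c^\infty(\Omega_A\times\Omega_B)$ and macroscopic $\hat X$,
\begin{equation}
\label{eq:calc}
\begin{aligned}
&g\cdot\hat X=T\big(g(\alpha,\beta)X\big)+O(\hbar),\qquad
[\mathsf C,g]\hat X=i\hbar\,T\Big(X\sum_i\frac{\partial g}{\partial b_i}(\alpha,\beta)\{C,\beta_i\}\Big)+O(\hbar^2),\\
&[\mathsf C,g]=O(\hbar),\qquad [[\mathsf C,g],g]=O(\hbar^2),
\end{aligned}
\end{equation}
where the first line holds in $\|\cdot\|_2$ and the second in the induced norm. For products $g=g_1(a)g_2(b)$, these relations follow from the properties of symbols, since $g\cdot\hat X=g_2(\hat b)\hat Xg_1(\hat a)$. The same applies to the double commutator with two different products. The errors are multilinear in the factors, so the uniform boundedness principle bounds their constants by products of $C^l$ norms for some finite $l$. A general $g$ is a Fourier series with rapidly decreasing coefficients, multiplied by fixed cutoffs in $a$ and in $b$. Summing this series proves Eq.~(\ref{eq:calc}).

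To obtain Eq.~(\ref{eq:shift}), let $\chi_A=1$ on the projection of the support of $\chi$. Then $T(F_j)\hat W_m(\chi_A)$ has the symbol $F_je^{im\cdot\theta}$, and by Eq.~(\ref{eq:calc}) it equals $e^{im\cdot\theta_j}\cdot T(F_j)+O(\hbar)$. Its matrix elements give the claim. The same argument applies to shifts of $b$.

It follows that the difference quotients of $|u_j|$ in all $2n$ lattice directions are bounded in $\|\cdot\|_Q$. Divide $Q$ into cubes of side $\ell$. By the discrete Poincar\'e inequality, replacing $|u_j|$ by its root mean square on each cube causes an error $O(\ell)$, uniformly in $\hbar$. These root mean squares converge to those of $\sqrt{\rho_j}$, because Eq.~(\ref{eq:calc}) and the trace formula give $\hbar^{2n}\sum g|u_j|^2\to\int g\chi^2\rho_j\,da\,db$ for all smooth $g$. Letting $\ell\to0$ proves Eq.~(\ref{eq:mod}).

For Eq.~(\ref{eq:branch}), extend $c_j$ and $v_j$ from a neighborhood of the support of $\chi$ to real functions of compact support. Write $\hat F=T(F_j)$ and $\hat\Psi(k)=e^{-i\hbar v_jk^2/2}e^{ikc_j}\cdot\hat F$. Eq.~(\ref{eq:calc}) implies
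\begin{equation}
\begin{aligned}
&[\mathsf C,e^{-i\hbar v_jk^2/2}]=O(\hbar^2k^2),\qquad
e^{-ikc_j}\,\mathsf C\,e^{ikc_j}=\mathsf C+ik[\mathsf C,c_j]+O(\hbar^2k^2),\\
&\mathsf C\hat F=c_j\cdot\hat F+O(\hbar),\qquad
[\mathsf C,c_j]\hat F=i\hbar\,v_j\cdot\hat F+O(\hbar^2).
\end{aligned}
\end{equation}
Together, these give $\mathsf C\hat\Psi=(c_j-\hbar kv_j)\cdot\hat\Psi+O(\hbar+\hbar^2k^2)$, where the main term is $-i\partial_k\hat\Psi$. Integration yields $e^{ik\hat C}\hat F=\hat\Psi(k)+O(\hbar|k|+\hbar^2|k|^3)$. In addition,
\begin{equation}
\label{eq:local}
\chi\cdot e^{ik\hat C}=e^{ik\hat C}(\chi\cdot\hat1)+O(\hbar|k|),
\end{equation}
and $\chi\cdot\hat1=\sum_jT(F_j)+O(\hbar)$. Summing over $j$ proves Eq.~(\ref{eq:branch}).

If $\sigma/\hbar^{2/3}\to\infty$, the error in Eq.~(\ref{eq:branch}) vanishes in the average $\langle\cdot\rangle_\sigma$. For any assignment $f$, the contribution of $Q$ to Eq.~(\ref{eq:Dk}) is then $\|\mathcal E\|_Q^2+o(1)$, where
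\begin{equation}
\label{eq:E}
\mathcal E(a,b)^2=\Big\langle\Big|\sum_ju_j\big(e^{ikc_j-i\hbar v_jk^2/2}-e^{ikf}\big)\Big|^2\Big\rangle_\sigma .
\end{equation}
Each intersection contributes one complex Gaussian, and the formula of \cite{Hof12} is the case $r=1$ with $V_q=\hbar|v|$.

This also shows that the factor $\sqrt3/4$ in Eq.~(\ref{eq:comm}) cannot be reduced. For position and momentum on a torus, where $r=1$, take $\hat C=h(\hat a)+h(\hat b)$ and $f=h(a)+h(b)$ with $h$ smooth and periodic. Then $\epsilon_f=0$ and $V_f\le\hbar\max|v|+O(\hbar^2)$. At fixed $\lambda=\hbar/\sigma^2$, Eq.~(\ref{eq:E}) gives $\liminf\Delta^2\ge(3/16)\lambda^2\int v^2d\mu-o(\lambda^2)$ for small $\lambda$. For a rounded triangular wave $h$, the integral is arbitrarily close to $\max v^2$.

\section{Conditions for the emergence of classical determinism}
\label{sec:crit}

The criterion requires two assumptions of non-degeneracy. The first is that $J\ne0$ almost everywhere, so that $a$ and $b$ provide independent information. The second excludes discrete symmetries, which can cause selection rules: there is no non-empty open set on which both $\beta$ and $C$ are invariant under a fixed shift $\theta\to\theta+\theta_0$, with $\theta_0\neq0$ of finite order in $\mathbb T^n$.

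{\it Under these assumptions, let $\hbar\to0$ with $\sigma$ bounded and $\sigma/\hbar^{2/3}\to\infty$. Then $\delta\to0$, or equivalently $\Delta\to0$, if and only if both of the following hold.}
\begin{itemize}
\item[(I)] {\it For every transversal pair $(a,b)$, the function $C$ has the same value at all intersections of the two tori.}
\item[(II)] {\it Either $\sigma^2/\hbar\to\infty$, or $v$ vanishes identically.}
\end{itemize}
{\it If (I) fails, then $\liminf\delta>0$.} By Eq.~(\ref{eq:main1}), it is enough to prove these statements for $\Delta$.

Suppose that (I) and (II) hold, and let $f(a,b)$ be the common value of the $c_j$ wherever it is defined. Eq.~(\ref{eq:E}) gives $\mathcal E\le(\sqrt3\hbar/4\sigma^2)\sum_j|u_jv_j|$, so the contribution of every cube vanishes. It remains to control the caustics. Since $J\ne0$ almost everywhere, for any $\zeta>0$ there is a smooth function $0\le g\le1$, compactly supported in the transversal pairs, with $\int g(\alpha,\beta)^2d\mu>1-\zeta$. Finitely many cubes cover its support. Outside the support, the contribution to $\E|\phi(k)|^2$ is at most $1-\|g\cdot e^{ik\hat C}\|_2^2$. By Eq.~(\ref{eq:local}) with $g$ in place of $\chi$, this is at most $\zeta+o(1)+O(\hbar|k|)$, and the case $k=0$ bounds the probability of these pairs. They contribute at most $4\zeta+o(1)$ to $\Delta^2$, which proves sufficiency.

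Necessity is more delicate, because $f$ could use the microscopic values of $a$ and $b$ to select one of the intersections. Suppose that $\Delta\to0$ along a subsequence, and fix a transversal pair $(a_0,b_0)$ with its cube $Q$. There are then assignments $f$ with $\|\mathcal E\|_Q\to0$. For any $L$, consider $\mathcal E(a+\hbar m,b)$ and the errors in Eqs.~(\ref{eq:shift}) and (\ref{eq:mod}) for $|m|\le L$. These finitely many quantities vanish in mean square on the ball of radius $1/L$ around $(a_0,b_0)$, so for small $\hbar$ they are all below $1/L$ at some lattice point of that ball. Letting $L$ grow slowly and passing to a subsequence, we obtain points $(a,b)\to(a_0,b_0)$ such that, for every $m$,
\begin{equation}
\mathcal E(a+\hbar m,b)\to0,\qquad u_j(a+\hbar m,b)\to z_je^{im\cdot\theta_j},\qquad z_j\ne0 .
\end{equation}
Here and below, $\theta_j$ is evaluated at $(a_0,b_0)$.

Fix $m$ and put $\xi=\sigma k$. The sum in Eq.~(\ref{eq:E}) is a linear combination of functions $\exp(is_j\xi+it_j\xi^2)$, with $(s_j,t_j)=(c_j/\sigma,-\hbar v_j/2\sigma^2)$ for $j\ge1$ and $(s_0,t_0)=(f/\sigma,0)$. Pass to a subsequence on which each difference of two parameter pairs either converges or tends to infinity. Since
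\begin{equation}
\big|\langle e^{is\xi+it\xi^2}\rangle_1\big|=(1+t^2)^{-1/4}\exp\Big(-\frac{s^2}{4(1+t^2)}\Big)
\end{equation}
vanishes as $(s,t)\to\infty$, functions at diverging distance become orthogonal. Each cluster of terms at bounded distance must therefore vanish separately. After division by one of its exponentials, a cluster converges to a combination of fixed exponentials, and distinct ones are linearly independent. Call two indices equivalent if their parameter difference tends to zero. We have shown that the limiting coefficients add up to zero in every equivalence class.

Now divide the intersections into groups $\mathcal G$ according to the value of $C$ at $(a_0,b_0)$, and let
\begin{equation}
Z_{\mathcal G}(m)=\sum_{j\in\mathcal G}z_je^{im\cdot\theta_j}.
\end{equation}
As $\sigma$ is bounded, members of different groups are never equivalent, and the index $0$ can be equivalent to members of only one group. For each $m$, at most one of the $Z_{\mathcal G}(m)$ is therefore non-zero.

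Call the pair $(a_0,b_0)$ {\it resonant} if $\theta_j-\theta_l$ has finite order for two distinct members of one group. Suppose that it is not resonant and that there are at least two groups. For $j\neq l$ in one group, the vectors $m$ with $m\cdot(\theta_j-\theta_l)\in2\pi\mathbb Q$ form a subgroup of rank less than $n$. Some $m_0$ lies outside all of these subgroups. For every integer $t$, one of the two chosen groups has $Z_{\mathcal G}(tm_0)=0$. By van der Waerden's theorem, one of them vanishes on an arithmetic progression of length $r$, with some step $t_1\ne0$. The numbers $e^{it_1m_0\cdot\theta_j}$ in this group are distinct, so their Vandermonde determinant forces $z_j=0$. This is a contradiction. Hence $C$ has a single value on the intersections of every non-resonant transversal pair.

The resonant pairs in $Q$ are a countable union of closed sets of the form $\{c_j=c_l,\ \theta_j-\theta_l=\theta_0\}$. An interior point of such a set would produce a symmetry of the excluded kind. By Baire's theorem, the non-resonant pairs are dense, and (I) follows by continuity. Since only a subsequence with $\Delta\to0$ was used, a violation of (I) implies $\liminf\Delta>0$.

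Finally, suppose that $\Delta\to0$ while (II) fails. Take a subsequence on which $\hbar/\sigma^2$ is bounded away from zero. By Sard's theorem, there is a transversal pair with an intersection at which $v\ne0$. Let $\mathcal G$ now consist of the intersections with this value of $v$. None of them is equivalent to $0$ or to an intersection outside $\mathcal G$, so $Z_{\mathcal G}(m)=0$ for all $m$. But the $\theta_j$ are distinct, since they describe different points on one torus. The functions $e^{im\cdot\theta_j}$ of $m$ are thus linearly independent, which contradicts $z_j\ne0$ and completes the proof.

\section{On the role of phase space topology}
\label{sec:top}

Condition (II) shows that the threshold of \cite{Hof12} is necessary. Condition (I) does not involve the resolution at all. It holds for every observable if the tori meet at most once, as they do for the discrete position and momentum used as the canonical example in \cite{Hof12}. However, that example depends on a phase space with non-contractible cycles.

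For a spin component or a set of occupation numbers, each torus $\alpha=a$ can be contracted to a point by reducing $a$ to zero. Its number of transversal intersections with any other closed $n$-dimensional submanifold is therefore even. If $J$ does not vanish identically, Sard's theorem provides a transversal pair with at least one intersection, and hence with at least two. The functions $C$ that take distinct values at all of these points are open and dense among the smooth real functions. For them, the pair is not resonant, and the argument for necessity applies without either assumption of non-degeneracy. This proves the following statement.

{\it Let $a$ be a spin component or a set of boson occupation numbers, and let $b$ be any regular basis with $J\not\equiv0$. For an open and dense set of symbols $C$,}
\begin{equation}
\liminf_{\hbar\to0}\delta(\sigma)>0
\end{equation}
{\it for every bounded sequence of resolutions with $\sigma/\hbar^{2/3}\to\infty$, and in particular for every fixed $\sigma$.} Since $b$ may be the same set of quantum numbers at a later time, this includes the relation between an initial, an intermediate and a final measurement.

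The deviation can be large. For a spin $S$, let $a$ and $b$ refer to $\hat S_z$ and $\hat S_z\cos\vartheta+\hat S_x\sin\vartheta$, with a generic angle $\vartheta$, and let $\hat C=\hat S_y/S$. Both bases are real and $\hat C$ is imaginary, so $p_\sigma(x|a,b)^*=p_\sigma(-x|a,b)$. The imaginary part of $p_\sigma$ is then the weak value of $[G_\sigma(x-\hat C)-G_\sigma(x+\hat C)]/2i$. Its norm follows from a Gaussian integral,
\begin{equation}
\delta(\sigma)^2\ge\|\mathrm{Im}\,p_\sigma\|_\sigma^2=\frac12\Big(1-\frac1d\Tr\,e^{-\hat C^2/\sigma^2}\Big).
\end{equation}
For large $S$, the right side tends to a value of at least $1/2-\sqrt\pi\sigma/4$. In the range $S^{-1/2}\ll\sigma\ll1$, where a single stationary point would predict classical determinism, half of the squared norm of the conditional probability is imaginary.

There is no conflict with the classical behavior of large spins when all measurements are coarse grained \cite{Kof07}. At fixed $\sigma$, Eq.~(\ref{eq:branch}) shows that the joint density of $(a,b,x)$ on $Q$ approaches $\sum_{j,l}u_l^*u_jG_\sigma(x-c_j)$. Average this expression over $L^n$ neighboring values of $a$. By Eq.~(\ref{eq:shift}), each term is multiplied by the mean of $e^{im\cdot(\theta_j-\theta_l)}$, which is $O(1/L)$ for $j\ne l$. Taking first $\hbar\to0$ and then $L\to\infty$ leaves the positive mixture $\sum_j\rho_jG_\sigma(x-c_j)$. Classical randomness thus appears when the conditions themselves lose precision, while Eq.~(\ref{eq:main1}) shows that a loss of precision in $c$ alone cannot produce it.

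\section{Conclusions}

When two complete measurements are used as conditions, the complex probabilities of a third observable can become positive only by becoming deterministic. This holds uniformly over all finite dimensional systems, and the remaining error can be bounded by a commutator. At large quantum numbers, classical determinism requires both a measurement error above the imaginary variance and the agreement of all classical solutions on the value of the observable. For spins and bosonic modes, the second requirement generically fails for topological reasons.

These results refer to Gaussian resolution and mean square errors, and the criterion for large quantum numbers assumes regular bases, the two conditions of non-degeneracy, and $\sigma\gg\hbar^{2/3}$. The optimal form of $\eta(\varepsilon)$ has not been determined. Within these limits, the emergence of classical determinism described in \cite{Hof12} can be decided from the intersections of two families of tori and a single combination of Poisson brackets.

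\end{document}
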